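\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Zero-viscosity limit without interior regularity]{The zero-viscosity limit of the Navier--Stokes equations in the half-space without interior regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

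\begin{abstract}
We study the three-dimensional Navier--Stokes equations with viscosity $\e^2$ and the no-slip condition in the half-space, for initial vorticity vanishing near the wall. Fei, Tao and Zhang justified Prandtl's expansion for such data in $H^{30}$. We show that the boundary layer needs no regularity of the interior flow. For arbitrary finite-energy data and suitable weak solutions, the expansion holds with error $O(\e)$ on a uniform time interval, around an outer flow that is potential near the wall, if and only if the velocity stays bounded in one slab between the wall and the initial vorticity. This condition holds for H\"older vorticity and for a class of axisymmetric flows with unbounded vorticity. It can fail in $H^s$, $s<3/2$. For $s>5/2$ we obtain the full estimate of Fei, Tao and Zhang, without compatibility conditions and on an explicit time interval. That estimate is false for $s<5/2$.
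\end{abstract}
\maketitle

\section{Introduction}

We study the limit $\e\to0$ for the Navier--Stokes system in $\R^3_+$:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_tU^\e+U^\e\cdot\na U^\e+\na p^\e=\e^2\Delta U^\e,\qquad \dv U^\e=0,\\
&U^\e|_{y=0}=0,\qquad U^\e|_{t=0}=U_0 .
\end{aligned}\right.
\end{equation}
Points are written $X=(x,y)\in\R^2\times\R_+$, vector fields $Y=(Y_h,Y_3)$, and $U^\e=(u^\e,v^\e)$. The datum lies in the space $L^2_\sigma$ of square integrable divergence-free fields tangent to the wall $\{y=0\}$. The formal limit $U^e=(u^e,v^e)$ solves the Euler system
\begin{equation}\label{Euler}
\pa_tU^e+U^e\cdot\na U^e+\na p^e=0,\quad \dv U^e=0,\quad v^e|_{y=0}=0,\quad U^e|_{t=0}=U_0 .
\end{equation}
An outer flow with slip velocity $\cU(t,x)$ at the wall is corrected in Prandtl's theory by the layer
\[
U^p(t,x,y)=(u^p,\e v^p)(t,x,y/\e),
\]
where
\begin{equation}\label{Prandtl}
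\left\{\begin{aligned}
&\pa_tu^p-\pa_z^2u^p+(\cU+u^p)\cdot\na_xu^p+u^p\cdot\na_x\cU
-\Big(\int_0^z\na_x\cdot(\cU+u^p)\,dz'\Big)\pa_zu^p=0,\\
&v^p=\int_z^\infty\na_x\cdot u^p\,dz',\qquad u^p|_{t=0}=0,\qquad u^p|_{z=0}=-\cU,\qquad u^p|_{z=\infty}=0 .
\end{aligned}\right.
\end{equation}

Kato \cite{K} showed that convergence to a smooth Euler flow in $L^2$ is equivalent to the vanishing of the energy dissipation near the wall. Whether this holds for all smooth data is open. Prandtl's expansion was justified for analytic data by Sammartino and Caflisch \cite{SC}; see also \cite{NN}. It is stable in Gevrey classes around concave layers \cite{GMM}, and it can be unstable in Sobolev spaces \cite{Gr}.

Maekawa \cite{M} treated the half-plane under the assumption
\begin{equation}\label{gap}
\curl U_0=0\quad\text{for }0<y<2d .
\end{equation}
Fei, Tao and Zhang \cite{FTZ} extended his theorem to $\R^3_+$. For $U_0\in H^{30}$ vanishing on the wall and satisfying \eqref{gap}, they proved that $U^\e=U^e+U^p+O(\e)$ in $L^2\cap L^\infty$ for a short time. Kukavica, Vicol and Wang \cite{KVW} later obtained $L^2$ convergence for data analytic near the wall and Sobolev regular elsewhere. This was extended to three dimensions in \cite{W} and to bounded planar domains in \cite{BNNT}, and the planar expansion was proved in \cite{KNVW}. In the plane the interior vorticity may also be merely bounded \cite{HWYZ}, or a point vortex \cite{WYZ}. In three dimensions, the results known to us require several derivatives of the vorticity in the interior.

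We keep \eqref{gap} and ask two questions: how much regularity must the interior flow have, and what determines the time of validity? Our first theorem allows any datum of finite energy. Suitable weak solutions, recalled in Section 2, exist for all such data.

\begin{Theorem}\label{thm1}
There is an absolute constant $c_0>0$ with the following property. Let $d,T>0$ and let $U_0\in L^2_\sigma$ satisfy \eqref{gap}. There are $C,\e_0>0$, depending only on $d$, $T$ and $\|U_0\|_{L^2}$, such that the following holds. If $\e\le\e_0$ and a suitable weak solution of \eqref{NS} satisfies
\begin{equation}\label{slab}
|U^\e|\le c_0\,d/T\qquad\text{for }0<t<T,\quad d<y<2d,
\end{equation}
then there is an outer flow $V^\e\in L^\infty(0,T;L^2_\sigma)$ with $V^\e(0)=U_0$ and
\[
\curl V^\e=0,\qquad |V^\e|+|\pa_tV^\e|\le C\qquad\text{for }0<y<d .
\]
The system \eqref{Prandtl} with $\cU=V^\e_h|_{y=0}$ has a solution on $[0,T]$, analytic in $(x,z)$ for $z>0$, with $|u^p|+|v^p|\le Ce^{-z}$. Moreover,
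\begin{equation}\label{est1}
\sup_{0\le t\le T}\|U^\e-V^\e-U^p\|_{L^2\cap L^\infty(\R^3_+)}
+\e^2\int_0^T\!\!\int_{\{y<d\}}|\na U^\e|^2\,dXdt\le C\e .
\end{equation}
\end{Theorem}

The field $V^\e$ is an exact potential solution of the Euler equations in $\{y<d\}$. In $\{y>2d\}$ the flow may be singular or dissipate energy anomalously, and no convergence is claimed there. Unlike Kato's condition, \eqref{slab} involves no information at the wall. It is also necessary: the conclusion bounds $U^\e$ in $\{y<d\}$, which gives \eqref{slab} with $d/2$ in place of $d$ and a smaller $T$.

The next two results have no hypothesis on $U^\e$. For $M\ge0$ we write
\[
M^*(t)=\sup_{0\le\tau<t}\frac1{t-\tau}\int_\tau^tM(t')\,dt' .
\]

\begin{Theorem}\label{thm2}
Let $s>5/2$ and let $U^e\in C([0,T];H^s(\R^3_+))$ solve \eqref{Euler}. Assume that $\curl U^e=0$ for $0\le t\le T$, $0<y<2d$, and that
\begin{equation}\label{time}
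\int_0^TM^*(t)\,dt\le c_0\,d,\qquad M(t)=\sup_x|u^e(t,x,d)| .
\end{equation}
Then \eqref{Prandtl} with $\cU=u^e|_{y=0}$ has a solution on $[0,T]$. For small $\e$, \eqref{NS} has exactly one Leray--Hopf solution on $[0,T]$, and with $C$ independent of $\e$,
\begin{equation}\label{est2}
\sup_{0\le t\le T}\|U^\e-U^e-U^p\|_{L^2\cap L^\infty(\R^3_+)}\le C\e .
\end{equation}
\end{Theorem}

This contains the theorem of \cite{FTZ}, with $H^s$ in place of $H^{30}$ and without the condition $u_0|_{y=0}=0$. No Sobolev norm enters \eqref{time}. For example, if the initial vorticity lies in $\{y\ge3d\}$, the hypotheses hold on every interval of existence of $U^e$ for which $T\|U^e\|_{L^\infty}\le c_0d$. The rate is exact unless $v^p|_{z=0}\equiv0$, as the normal component at the wall shows.

\begin{Corollary}\label{cor}
Let $U_0\in L^2_\sigma$ satisfy \eqref{gap}, and put $\omega_0=\curl U_0$. Suppose that either
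\begin{itemize}
\item[(i)] $\omega_0\in C^\alpha$ for some $0<\alpha<1$, or
\item[(ii)] $U_0$ is axisymmetric without swirl and $\omega_0,\ \omega_0/|x|\in L^q$ for some $3<q\le\infty$.
\end{itemize}
Then \eqref{slab}, and hence \eqref{est1}, holds for some $T>0$ and all small $\e$.
\end{Corollary}

One would like to drop \eqref{slab} from Theorem \ref{thm1} and to take $s<5/2$ in Theorem \ref{thm2}. Neither is possible.

\begin{Theorem}\label{thm3}
{\rm(a)} There is $U_0\in L^2_\sigma\cap\bigcap_{s<3/2}H^s$, with vorticity supported in $\{y\ge2\}$, such that for all $0<d\le1$, all $T>0$ and all suitable weak solutions,
\[
\lim_{\e\to0}\|U^\e\|_{L^\infty((0,T)\times\{d<y<2d\})}=\infty .
\]
{\rm(b)} There is a continuous steady Euler flow $U_0\in\bigcap_{s<5/2}H^s$, compactly supported in $\{y>2\}$, for which \eqref{est2} fails for every $T>0$ and every choice of Leray--Hopf solutions.
\end{Theorem}

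We do not know whether \eqref{slab} holds for all data in $H^s$, $3/2\le s\le5/2$, that satisfy \eqref{gap}. We also leave open \eqref{est2} at $s=5/2$, where the Euler equations are ill-posed \cite{BL}.

The proofs rest on the following points.
\begin{itemize}
\item[1.] Each of our hypotheses makes the vorticity exponentially small in a slab. We split the solution there as $U^\e=V+W$. The outer part $V$ is harmonic near the wall, where it is controlled by the energy alone. This is a form of the weak interaction of inner and outer vorticity found by Maekawa \cite{M} and used in \cite{FTZ}.
\item[2.] The wall part $W$ solves a closed problem driven by $V$. We replace $V(x,y)$ there by $V(x,\vartheta(y))$, where $\vartheta$ is bounded and holomorphic in a sector and $\vartheta(y)-y=O(e^{-c/y^4})$. The new problem is analytic in the whole half-space.
\item[3.] We solve it in sectors, as in \cite{SC}. The Stokes semigroup is estimated by complex dilation \cite{AC}, and the nonlinearity is handled by Newton's method in a scale of spaces, as in \cite{Ni}.
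\item[4.] The replacement costs an error $e^{-c\e^{-4/3}}$, while the plain energy estimate loses only $e^{C/\e}$. So the error can be removed without analyticity. The local energy inequality then identifies the resulting solution with $W$.
\end{itemize}

Section 2 gives the decomposition, Section 3 the functional framework, and Section 4 the approximate solution. In Section 5 we prove Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor}, assuming an estimate of $W$ that is established in Sections 6 and 7. Theorem \ref{thm3} is proved in Section 8. The appendix solves the Prandtl system.

\section{Decomposition of the solution}

\subsection{Conventions}
The scaling $(X,U^\e,\e)\mapsto(X,U^\e,\e)/d$ reduces the positive results to $d=1$. We write $U=U^\e$, $\omega=\curl U$ and $\|\cdot\|=\|\cdot\|_{L^2(\R^3_+)}$, and we take $\e$ small. Constants $C_0$ are absolute. Constants $C,c$ are independent of $\e$; in the proof of Theorem \ref{thm1} they depend only on $T$ and $\|U_0\|$. We work on an interval $[0,T']$ with $T'\le T$, and no constant depends on $T'$. A quantity is \emph{negligible} if it is at most $Ce^{-c\e^{-4/3}}$, uniformly in time.

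The \emph{symmetric extension} of a field to $\R^3$ has $Y_h$ even and $Y_3$ odd in $y$. We denote the Leray projector by $\PP$. With $(\na Y)^TZ=\sum_jZ_j\na Y_j$,
\begin{equation}\label{lamb}
\curl Z\times Y=Y\cdot\na Z+(\na Y)^TZ-\na(Y\cdot Z).
\end{equation}

A \emph{suitable weak solution} is a Leray--Hopf solution that satisfies the strong energy inequality, has
\begin{equation}\label{reg}
\pa_tU,\ \na^2U,\ \na p\in L^{5/4}(t_0,T;L^{5/4}+L^2)\qquad(0<t_0<T),
\end{equation}
and satisfies, in $\mathcal D'(0,T)$ and for all $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{LEI}
\frac d{dt}\|\varphi U\|^2+2\e^2\|\varphi\na U\|^2\le\int\big((|U|^2+2p)U-\e^2\na|U|^2\big)\cdot\na\varphi^2\,dX .
\end{equation}
Such solutions exist for every $U_0\in L^2_\sigma$ \cite{FKS}. By Leray's structure theorem they are strong solutions on an open set of times of full measure. If $U_0\in L^2_\sigma\cap L^6$, all Leray--Hopf solutions coincide on an interval $[0,T_\e)$ with a solution in $C([0,T_\e);L^2\cap L^6)$, whose $L^6$ norm is unbounded if $T_\e<\infty$; see \cite{U,So}.

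\subsection{Propagation of the vorticity}

\begin{Lemma}\label{barrier}
Let $\Omega\in L^2((0,T')\times\R^3_+)$ be divergence-free and solve
\[
\pa_t\Omega-\e^2\Delta\Omega+\curl(\Omega\times Y)=0 .
\]
Let $0\le\psi(t,X)\le1$ be Lipschitz and supported away from the wall. Assume that, in a uniform neighbourhood of $\supp\psi$, we have $\Omega|_{t=0}=0$, the field $Y$ is bounded, and one of the following holds:
\begin{itemize}
\item[(a)] $|Y|\le m$ and $\pa_t\psi=0$; then set $a=C_0m^2\e^{-2}$ and $\beta=0$;
\item[(b)] $|\na Y|\le m$ and $\pa_t\psi+Y\cdot\na\psi\le\beta$ with $\beta\ge0$; then set $a=C_0m$.
\end{itemize}
For $\lambda\ge1$ and $b=C_0(\e^2\lambda^2\|\na\psi\|_{L^\infty}^2+\lambda\beta)$,
\[
\|\Omega(t)\|^2_{L^2(\{\psi(t)=1\})}\le4b\,e^{(a+b)T-2\lambda}\int_0^{T'}\|\Omega\|^2d\tau .
\]
\end{Lemma}

\begin{proof}
Near $\supp\psi$, $\Omega$ solves a heat equation with zero data and source in $L^2_tH^{-1}$. So it belongs there to $C_tL^2\cap L^2_tH^1$. For $\Gamma=e^{\lambda\psi}-1$,
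\begin{align*}
\frac12\frac d{dt}\|\Gamma\Omega\|^2+\e^2\|\na(\Gamma\Omega)\|^2
={}&\e^2\||\na\Gamma|\Omega\|^2+\int\Gamma\pa_t\Gamma|\Omega|^2\\
&-\int(\Omega\times Y)\cdot\curl(\Gamma^2\Omega).
\end{align*}
In case (a), the last term is at most $C_0m\|\Gamma\Omega\|(\|\na(\Gamma\Omega)\|+\||\na\Gamma|\Omega\|)$. In case (b), we use $\curl(\Omega\times Y)=Y\cdot\na\Omega-\Omega\cdot\na Y+\Omega\dv Y$ and bound the last two terms by
\[
\int\Gamma(\pa_t\Gamma+Y\cdot\na\Gamma)|\Omega|^2+C_0m\|\Gamma\Omega\|^2 .
\]
Since $\na_{t,X}\Gamma=\lambda(\Gamma+1)\na_{t,X}\psi$, both cases give
\[
\frac d{dt}\|\Gamma\Omega\|^2\le(a+b)\|\Gamma\Omega\|^2+b\|\Omega\|^2 .
\]
Gronwall's lemma concludes the proof.
\end{proof}

\begin{Lemma}\label{smooth}
If $\omega$ is negligible in $L^2$ of a slab contained in $\{0<y<2\}$, then on each strictly smaller slab $\omega$ is negligible and $U$ is bounded in every $H^k$.
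\end{Lemma}

\begin{proof}
Suppose that $\omega$ is negligible in $H^k$ of a slab, for some real $k\ge0$. On a smaller slab $U$ is bounded in $H^{k+1}$, by the div-curl estimate and $\|U\|\le\|U_0\|$. Hence $\curl(\omega\times U)$ is negligible there in $H^{k-3/2}$. Cut off the vorticity equation in $y$ and apply Duhamel's formula, with zero initial data. This gains $7/4$ derivatives at the cost of a power of $\e^{-1}$. So $\omega$ is negligible in $H^{k+1/4}$ of a still smaller slab, and we iterate.
\end{proof}

\subsection{The outer part and the wall part}
In this subsection we assume that
\begin{equation}\label{quiet}
\|\omega(t)\|_{L^2(\{1.1<y<1.9\})}\ \text{ is negligible on }[0,T'].
\end{equation}
For $j=0,1,2$, let $\chi_j(y)$ be a smooth cut-off equal to $1$ for $y\le1.3+j/10$ and to $0$ for $y\ge1.4+j/10$. Extend $U_0$ and
\[
\Phi=\e^2\curl\big((1-\chi_1)\omega\big)+(1-\chi_1)\,\omega\times U
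\]
symmetrically, and define
\begin{equation}\label{VW}
V(t)=U_0-\int_0^t\PP\Phi\,d\tau,\qquad W=U-V .
\end{equation}
Since $\omega\times U=\dv(U\otimes U)-\frac12\na|U|^2$, the energy inequality bounds $\Phi$, $V$ and $\pa_tV$ in $H^{-3}(\R^3)$. Comparing $\curl\Phi$ with the vorticity equation multiplied by $1-\chi_1$, we find in $\R^3_+$
\begin{equation}\label{curls}
\curl V=(1-\chi_1)\omega+\rho,\qquad\curl W=\chi_1\omega-\rho .
\end{equation}
Here $\rho$ is the time integral of the commutators with $\chi_1$. It is supported in $\{1.4\le y\le1.5\}$ and negligible in every $H^k$, by Lemma \ref{smooth}. The extension of $U_0$ is harmonic in $\{|y|<2\}$, and $V$ is divergence-free and curl-free in $\{|y|<1.4\}$. Elliptic regularity gives
\begin{equation}\label{Vbound}
\|V\|+\|(V,\pa_tV)\|_{H^k(\{|y|<1.7\})}\le C_k .
\end{equation}
Also $W(t)\to0$ in $L^2$ as $t\to0$, because $U(t)\to U_0$ in $L^2$, $V(t)\to U_0$ in $H^{-3}$, and $\curl V(t)\to\curl U_0$ in $H^{-1}$.

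Put $g=-\e^2\curl\rho-\rho\times U$, which is negligible in every $H^k$, and $A=(1-\chi_0)W$. Extend both symmetrically. In view of the supports in \eqref{curls},
\begin{equation}\label{outer}
\pa_tV-\e^2\Delta V+\PP\big(\curl V\times(V+A)\big)=-\PP g\quad\text{in }\R^3,
\end{equation}
and
\begin{equation}\label{wall}
\left\{\begin{aligned}
&\pa_tW-\e^2\Delta W+\curl W\times(\chi_2V+W)+\na q=g\quad\text{in }\R^3_+,\\
&\dv W=0,\qquad W|_{y=0}=-(\cU,0),\qquad W|_{t=0}=0,
\end{aligned}\right.
\end{equation}
where $\cU=V_h|_{y=0}$.

\section{Functional framework and linear estimates}

\subsection{Analytic norms}
For $0<\sigma\le1$ let
\[
\mathcal D_\sigma=\{(x,y)\in\mathbb C^3:\ |\mathrm{Im}\,x_1|,\ |\mathrm{Im}\,x_2|,\ |\arg y|<\sigma/4\}.
\]
For $f$ holomorphic in $\mathcal D_\sigma$, $\eta=(\eta',\eta_3)\in\R^3$ and $q\in\{2,\infty\}$, set
\[
f_\eta(x,y)=f(x+i\eta',e^{i\eta_3}y),\qquad
\|f\|_{q,\sigma}=\sup_{|\eta|_\infty<\sigma/4}\|f_\eta\|_{L^q(\R^3_+)} .
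\]
Let $D=(\na_x,y\pa_y)$. Cauchy's formula in $(x,\log y)$, the embedding $H^2(\R^2)\subset L^\infty$ and the one-dimensional Sobolev inequality give, for $\sigma'<\sigma$,
\begin{equation}\label{cauchy}
\|Df\|_{q,\sigma'}\le\frac{C_0\|f\|_{q,\sigma}}{\sigma-\sigma'},\qquad
\|f\|_{\infty,\sigma'}\le\frac{C_0\|f\|_{2,\sigma}^{1/2}\|\pa_yf\|_{2,\sigma}^{1/2}}{(\sigma-\sigma')^2}.
\end{equation}
The average $\langle f\rangle=\int_0^1f(x,\tau y)\,d\tau$ satisfies $\|\langle f\rangle\|_{q,\sigma}\le2\|f\|_{q,\sigma}$. If $\dv Y=0$ and $Y_3|_{y=0}=0$, then
\begin{equation}\label{transport}
Y\cdot\na=Y_h\cdot\na_x-\langle\na_x\cdot Y_h\rangle\,y\pa_y .
\end{equation}

\subsection{The Stokes semigroup}
Let $S(t)$ be the no-slip Stokes semigroup with viscosity one, composed with the Leray projector of $\R^3_+$.

\begin{Lemma}\label{stokes}
For $t>0$ and $0<\sigma\le1$,
\[
\|S(t)f\|_{2,\sigma}+t^{1/2}\|\na S(t)f\|_{2,\sigma}\le C_0\|f\|_{2,\sigma}.
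\]
\end{Lemma}

\begin{proof}
For real $\theta$, the map $w\mapsto w^\theta=(w_h,e^{-\theta}w_3)(x,e^\theta y)$ preserves $H^1_0\cap L^2_\sigma$. Let $w$ solve the Stokes resolvent problem $\lambda w-\Delta w+\na q=f$, and put $J=\mathrm{diag}(1,1,e^{2\theta})$. For $\varphi\in H^1_0\cap L^2_\sigma$,
\[
\int\lambda Jw^\theta\cdot\bar\varphi+\sum_{j=1}^2J\pa_{x_j}w^\theta\cdot\pa_{x_j}\bar\varphi+e^{-2\theta}J\pa_yw^\theta\cdot\pa_y\bar\varphi=\int Jf^\theta\cdot\bar\varphi .
\]
Now let $|\mathrm{Im}\,\theta|<\sigma/4$ and $|\arg\lambda|\le3\pi/5$. The coefficients $\lambda$, $\lambda e^{2\theta}$, $1$, $e^{\pm2\theta}$ lie in a sector of opening $3\pi/5+1<\pi$. By the Lax--Milgram lemma, $w^\theta$ extends holomorphically in $\theta$, and for imaginary $\theta$,
\[
|\lambda|\,\|w^\theta\|+|\lambda|^{1/2}\|\na w^\theta\|\le C_0\|f^\theta\| .
\]
Translations in $x$ commute with the problem. Hence, by the Paley--Wiener theorem in $(x,\log y)$, the same resolvent bound holds in the norm $\|\cdot\|_{2,\sigma}$. We conclude by integrating against $e^{\lambda t}$ over the boundary of $\{|\arg\lambda|\le3\pi/5,\ |\lambda|\ge1/t\}$.
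\end{proof}

\subsection{An iteration lemma}

\begin{Lemma}\label{newton}
Let $\mathcal X_\delta$, $\alpha\le\delta\le\alpha+\frac18$, be Banach spaces with $\mathcal X_\delta\subset\mathcal X_{\delta'}$ and $\|\cdot\|_{\delta'}\le\|\cdot\|_\delta$ for $\delta'<\delta$. Let $\cL$ be linear with norm at most $\frac14$ on each of them. Let $\cQ$ be bilinear with
\[
\|\cQ(f,h)\|_{\delta'}+\|\cQ(h,f)\|_{\delta'}\le N(\delta-\delta')^{-5}\|f\|_\delta\|h\|_{\delta'} .
\]
There is an absolute $c_*>0$ such that, if $N\|f^0\|_{\alpha+1/8}\le c_*$, the equation
\[
f=f^0+\cL f+\cQ(f,f)
\]
has a solution with $\|f\|_{\alpha+1/16}\le2\|f^0\|_{\alpha+1/8}$. If $\tilde f$ corresponds to a second such pair $(\tilde f^0,\tilde\cL)$, then
\[
\|f-\tilde f\|_\alpha\le2\|f^0-\tilde f^0\|_\alpha+2\|(\cL-\tilde\cL)\tilde f\|_\alpha .
\]
\end{Lemma}

\begin{proof}
Let $\delta_n=\alpha+(1+2^{-n})/16$ and $h_0=(I-\cL)^{-1}f^0$. Given $f_n=h_0+\dots+h_{n-1}$, we solve in $\mathcal X_{\delta_n}$
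\[
h_n-\cL h_n-\cQ(f_n,h_n)-\cQ(h_n,f_n)=\cQ(h_{n-1},h_{n-1}).
\]
Put $e_n=N(\delta_n-\delta_{n+1})^{-5}\|h_n\|_{\delta_n}$. If $e_0+\dots+e_{n-1}\le\frac14$, a Neumann series gives $h_n$, with
\[
\|h_n\|_{\delta_n}\le2e_{n-1}\|h_{n-1}\|_{\delta_{n-1}},\qquad e_n\le64e_{n-1}^2 .
\]
For small $c_*$ we have $e_0\le2^{-9}$, and then $e_n\le8^{-n}e_0$ by induction. So $f_n$ converges in $\mathcal X_{\alpha+1/16}$, with the stated bound. The limit is a solution, because
\[
f^0+\cL f_n+\cQ(f_n,f_n)-f_n=\cQ(h_{n-1},h_{n-1}).
\]
For the last claim, subtract the two equations. For small $c_*$ the quadratic terms contribute at most $\frac14\|f-\tilde f\|_\alpha$.
\end{proof}

\section{Construction of the approximate solution}

\subsection{The outer flow near the wall}
Let $c_1>0$ be a small absolute constant, fixed by the requirements of Section 6 and the appendix. We shall take $c_0\le c_1/8$.

\begin{Definition}
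A pair $(V,\mu)$ is admissible on $[0,T']$ if $V$ is symmetric, divergence-free and curl-free in $\{|y|<1.4\}$, with $\|(V,\pa_tV)\|_{L^2(\{|y|<1.3\})}\le C$, and $\mu$ is a continuous function with
\[
\|V_h(t,\cdot,1)\|_{L^\infty}\le\mu(t),\qquad\frac{c_1}{4T}\le\mu(t)\le C,\qquad\int_0^{T'}\mu^*dt\le c_1 .
\]
\end{Definition}

Fix such a pair and let $\cU=V_h|_{y=0}$. The matrix $\na_x\cU$ is symmetric, and $\mu\le\mu^*$. Since $V$ is harmonic,
\[
\hat V_h(\xi,y)=\frac{\cosh(y|\xi|)}{\cosh|\xi|}\hat V_h(\xi,1),\qquad
\hat V_3(\xi,y)=-\frac{\sinh(y|\xi|)}{|\xi|\cosh|\xi|}\,i\xi\cdot\hat V_h(\xi,1).
\]
For $|\eta'|_\infty\le\frac14$ and complex $|y|\le\frac12$, these multipliers times $e^{-\eta'\cdot\xi}$ form a bounded set of Schwartz functions. Hence, for such $\eta',y$ and for $q=2,\infty$,
\begin{equation}\label{harm}
\sum_{k\le2}\|\na^kV(t,\cdot+i\eta',y)\|_{L^q(\R^2)}\le C_0\|V_h(t,\cdot,1)\|_{L^q(\R^2)} .
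\end{equation}
The same inequality holds for $\pa_tV$. Define
\[
\vartheta(y)=y\big(1-e^{-(8y)^{-4}}\big),\qquad H(t,x,y)=V(t,x,\vartheta(y)).
\]
For $|\arg y|<\frac14$ we have $|\vartheta|\le\min(2|y|,8^{-4}|y|^{-3})\le\frac14$ and $|\vartheta'|\le C_0$. So $H$ is holomorphic in $\mathcal D_1$, where
\begin{gather}
|H|+|\na H|+|H_3/y|\le C_0\mu,\label{H1}\\
|H_h-\cU|+|\na_x(H_h-\cU)|+|\pa_yH_h|+|H_3/y+\na_x\cdot\cU|\le C|y| .\label{H2}
\end{gather}
For real $y\le\e^{1/3}$, $|H-V|$ is negligible. In place of \eqref{wall}, we first solve
\begin{equation}\label{model}
\left\{\begin{aligned}
&\pa_tB-\e^2\Delta B+\curl B\times(H+B)+\na q=0,\\
&\dv B=0,\qquad B|_{y=0}=-(\cU,0),\qquad B|_{t=0}=0 .
\end{aligned}\right.
\end{equation}

The loss of analyticity is measured by a weight of Nagumo type,
\[
\ell_\delta(t,\sigma)=\delta-\sigma-\frac1{8c_1}\int_0^t\mu^*d\tau\ \ge\ \delta-\sigma-\frac18 .
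\]
Whenever $\ell_\delta(t,\sigma)>0$,
\begin{equation}\label{nagumo}
\int_0^t\frac{\mu^*(\tau)}{\ell_\delta(\tau,\sigma)^2}\,d\tau\le\frac{8c_1}{\ell_\delta(t,\sigma)} .
\end{equation}

\subsection{The boundary layer}
The following proposition is proved in the appendix.

\begin{Proposition}\label{prandtl}
Let $(V,\mu)$ be admissible. Then \eqref{Prandtl} has a solution on $[0,T']$, independent of $\mu$ and holomorphic in $\mathcal D_{1/2}$. For $|\eta|_\infty<\frac18$ and $z>0$ it satisfies
\begin{gather*}
|u^p_\eta|\le C_0\mu^*(t),\qquad\|u^p_\eta(t,\cdot,z)\|_{L^2\cap L^\infty}\le Ce^{-z^2/8t},\\
\|\pa_zu^p(t,\cdot+i\eta',z)\|_{L^2\cap L^\infty}\le Ct^{-1/2}.
\end{gather*}
If $(\tilde V,\mu)$ is also admissible, then
\[
\|(u^p-\tilde u^p)_\eta(t,\cdot,z)\|_{L^2\cap L^\infty}\le Ce^{-z^2/8t}\sup_{\tau\le T'}\|(V_h-\tilde V_h)(\tau,\cdot,1)\|_{L^2\cap L^\infty}.
\]
\end{Proposition}

\subsection{The approximate solution}
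With $z=y/\e$ and $\zeta(z)=ze^{-z}$, set
\begin{gather*}
\phi=|D_x|^{-1}e^{-y|D_x|}\,\na_x\cdot\int_0^\infty u^pdz,\qquad j=\na_x\phi|_{y=0},\\
B^l=U^p+\big(-\e\zeta'(z)j,\ \e^2\zeta(z)\na_x\cdot j\big),\qquad B^a=B^l+\e\na\phi .
\end{gather*}
Then $B^a$ is divergence-free and satisfies the initial and boundary conditions in \eqref{model}. For $\sigma<\frac12$, the derivatives of $\phi$ of each order $k\ge1$ are bounded in $\|\cdot\|_{2,\sigma}$ and $\|\cdot\|_{\infty,\sigma}$. Thus, for small $\e$,
\begin{equation}\label{Ba}
\|(B^a,DB^a)\|_{\infty,3/8}\le C_0\mu^*,\qquad\|B^a-U^p\|_{L^2\cap L^\infty}\le C\e .
\end{equation}
By \eqref{lamb}, the residual of $B^a$ in \eqref{model} is, up to a gradient,
\[
F=\pa_tB^l-\e^2\Delta B^l+(H+B^a)\cdot\na B^l+\big(\na(H+\e\na\phi)\big)^TB^l .
\]

\begin{Lemma}\label{residual}
We have $\|F(t)\|_{2,3/8}\le C\e^{3/2}t^{-1/2}$.
\end{Lemma}

\begin{proof}
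Write $\cO$ for any function $f(t,x,z)$, holomorphic in $\mathcal D_{1/2}$, such that
\[
\|f_\eta(t,\cdot,z)\|_{L^2\cap L^\infty}\le C_{n,\sigma}(1+z)^{-n}\qquad\text{for all }n,\quad |\eta|_\infty<\sigma/4<1/8 .
\]
This class contains $u^p$. It is stable under $\na_x$, $z\pa_z$, $\int_z^\infty$, and multiplication by $z$ or by bounded holomorphic functions.

Write \eqref{Prandtl} as $(\pa_t-\pa_z^2)u^p+\mathcal N=0$. Then $\mathcal N=\cO$, and
\[
(\pa_t-\pa_z^2)v^p=-\int_z^\infty\na_x\cdot\mathcal N=\cO,\qquad
\pa_t\int_0^\infty u^pdz=-\pa_zu^p|_{z=0}-\int_0^\infty\mathcal Ndz .
\]
The second identity shows that $\zeta'\pa_tj$ and $\zeta\na_x\cdot\pa_tj$ are $t^{-1/2}\cO$. Therefore
\[
(\pa_t-\e^2\Delta)B^l=-(\mathcal N,0)+\e t^{-1/2}\cO .
\]
By \eqref{transport} and \eqref{H2},
\[
(H+B^a)\cdot\na=(\cU+u^p)\cdot\na_x-\langle\na_x\cdot(\cU+u^p)\rangle z\pa_z+O\big(\e(1+|z|)\big)D .
\]
We have $B^l=(u^p,0)+\e\cO$. By \eqref{H2} and the symmetry of $\na_x\cU$, the last term of $F$ is $(u^p\cdot\na_x\cU,0)+\e\cO$. So the last two terms of $F$ add up to $(\mathcal N,0)+\e\cO$, and $F=\e t^{-1/2}\cO$. Integration in $y=\e z$ gives the remaining factor $\e^{1/2}$.
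\end{proof}

\section{The main estimate and proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{The main estimate}
Sections 6 and 7 prove the following statement.

\begin{Proposition}\label{key}
Assume \eqref{quiet}, let $V,W$ be given by \eqref{VW}, and let $(V,\mu)$ be admissible on $[0,T']$. Then on this interval, for each fixed $y_0>0$,
\[
\|W-U^p\|_{L^2\cap L^\infty}\le C\e,\qquad\|\na W\|\le C\e^{-1/2}t^{-1/4},\qquad\|W\|_{H^4(\{y>y_0\})}\le C_{y_0}\e .
\]
\end{Proposition}

Admissibility can be checked on $U$ itself.

\begin{Lemma}\label{close}
Assume \eqref{quiet}, and let $M_\e(t)=\|u^\e(t,\cdot,1)\|_{L^\infty}$ satisfy $\int_0^{T'}M_\e^*dt\le c_1/4$. Then $(V,\mu)$ is admissible on $[0,T']$ for some $\mu$.
\end{Lemma}

\begin{proof}
Let $\mu_0=\|V_h(t,\cdot,1)\|_{L^\infty}$ and $\mu=\mu_0+c_1/4T$. These are continuous and bounded, by \eqref{Vbound}. Let $T''\le T'$ be maximal with $\int_0^{T''}\mu_0^*\le c_1/2$. Proposition \ref{key} applies on $[0,T'']$ and gives $\mu_0\le M_\e+C\e$ there. Hence $\int_0^{T''}\mu_0^*<c_1/2$, and $T''=T'$.
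\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Fix $\psi_0\in C_c^\infty((1,2);[0,1])$ equal to $1$ on $[1.1,1.9]$. Apply Lemma \ref{barrier}(a) with
\[
\Omega=\omega,\qquad Y=U,\qquad\psi=\psi_0(y),\qquad m=c_0/T,\qquad\lambda=c_0/(\e^2T).
\]
Then $(a+b)T\le C_0c_0\lambda\le\lambda$ if $c_0$ is small. Since $\int_0^T\|\omega\|^2\le C\e^{-2}$, we obtain \eqref{quiet}. Moreover $M_\e^*\le c_0/T$, so Lemma \ref{close} applies. With $V^\e=V$, the theorem follows from \eqref{Vbound} and Propositions \ref{prandtl} and \ref{key}. \qed

\subsection{Proof of Theorem \ref{thm2}}
We may assume $s\le3$. The symmetric extension of $U^e$ is harmonic in $\{|y|<2\}$, so it is an Euler flow in $C([0,T];H^s(\R^3))$. Put
\[
y_0=\exp(-T\|\na U^e\|_{L^\infty}),\qquad\gamma=\tfrac12(s-\tfrac52).
\]
Interior regularity for the vorticity equation gives $U\in C([0,T_\e);H^s(\{y>y_0\}))$. Suppose that $T'\le T$, $T'<T_\e$, and
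\begin{equation}\label{boot}
\|U-U^e\|_{W^{1,\infty}(\{y>y_0\})}\le\e^{\gamma/2}\quad\text{on }[0,T'].
\end{equation}

\noindent{\bf Step 1. The vorticity in the slab.}
For $t_1\le T'$, solve $\pa_t\psi+U^e\cdot\na\psi=0$ on $[0,t_1]$ with $\psi(t_1)=\psi_0(y)$. Then $|\na\psi|\le C$, and $\psi$ is supported at a positive distance above $\{y=y_0\}$. The Euler flow transports the support of its vorticity, so $\psi(0)$ vanishes near $\supp\curl U_0$. Lemma \ref{barrier}(b), with $m=C$, $\beta=C\e^{\gamma/2}$ and $\lambda=\e^{-4/3}$, gives \eqref{quiet}. Since $M_\e\le M+\e^{\gamma/2}$, Lemma \ref{close} and Proposition \ref{key} apply.

\smallskip\noindent{\bf Step 2. The outer part.}
We now have $\|A\|_{H^4}\le C\e$. By \eqref{boot}, \eqref{Vbound} and Proposition \ref{key}, also $\|\na V\|_{L^\infty}\le C$. Write \eqref{outer} as
\[
\pa_tV-\e^2\Delta V+\PP\big((V+A)\cdot\na V+(\na A)^TV+g\big)=0 .
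\]
The $H^s$ energy estimate, with the commutator inequality of \cite{KP}, gives $\|V\|_{H^s}\le C$. The difference $Z=V-U^e$ vanishes at $t=0$ and solves
\[
\pa_tZ-\e^2\Delta Z+\PP\big((V+A)\cdot\na Z+(Z+A)\cdot\na U^e+(\na A)^TV+g\big)=\e^2\Delta U^e .
\]
As $s-1>3/2$, the space $H^{s-1}$ is an algebra, and
\[
|(Y\cdot\na Z,Z)_{H^{s-1}}|\le C\|Y\|_{H^s}\|Z\|_{H^{s-1}}^2 .
\]
The source contributes at most $\e^2\|U^e\|_{H^s}\|\na Z\|_{H^{s-1}}$, which the dissipation absorbs up to $C\e^2$. Thus $\frac d{dt}\|Z\|^2_{H^{s-1}}\le C(\|Z\|^2_{H^{s-1}}+\e^2)$. By Gronwall's lemma and interpolation,
\begin{equation}\label{VUe}
\|V-U^e\|_{H^{s-1}}\le C\e,\qquad\|V-U^e\|_{W^{1,\infty}}\le C\e^\gamma .
\end{equation}

\noindent{\bf Step 3. Conclusion.}
By \eqref{VUe} and Proposition \ref{key}, the left side of \eqref{boot} is at most $C\e^\gamma$, and $U=V+W$ is bounded in $L^2\cap L^\infty$. A continuity argument shows that $T_\e>T$ and that we may take $T'=T$. Finally, $(V,\mu)$ and $(U^e,\mu)$ are both admissible with $\mu=M+c_1/4T$. By \eqref{VUe} and Proposition \ref{prandtl}, their layers differ by $O(\e)$ in $L^2\cap L^\infty$. This proves \eqref{est2}. \qed

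\subsection{Proof of Corollary \ref{cor}}
In both cases $U_0$ is bounded. By interior regularity, $\|U(t)\|_{L^\infty(\{1<y<2\})}$ is continuous on $[0,T_\e)$. Suppose that $|U|\le c_0/T$ in this slab on $[0,T']$, where $T'\le T$ and $T'<T_\e$. The proof of Theorem \ref{thm1} applies on $[0,T']$. For small $\e$ it gives
\[
\|V\|\le\|U_0\|+1,\qquad\|A\|_{H^4}+\|g\|_{H^4}+\|W\|_{L^\infty(\{y>1\})}\le1 .
\]
With $Y=V+A$, the field $\Omega=\curl V$ solves in $\R^3$
\[
\pa_t\Omega+Y\cdot\na\Omega-\e^2\Delta\Omega=\Omega\cdot\na Y-\Omega\dv A-\curl g .
\]
Below, $K$ and $T_1\le1$ depend only on $U_0$ and on $\alpha$ or $q$.

In case (i), $\|V\|_{C^{1,\alpha}}\le K(1+\|\Omega\|_{C^\alpha})$. If $f$ solves $\pa_tf+Y\cdot\na f-\e^2\Delta f=h$, then, uniformly in $\e$ \cite[Chapter 3]{BCD},
\[
\|f(t)\|_{C^\alpha}\le Ke^{K\int_0^t\|\na Y\|_{L^\infty}}\Big(\|f(0)\|_{C^\alpha}+\int_0^t\|h\|_{C^\alpha}\Big).
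\]
This gives $\|\Omega\|_{C^\alpha}\le K$ for $t\le\min(T',T_1)$.

In case (ii) we argue as in \cite{UY}. The fields $V,A,g$ are axisymmetric without swirl. With $r=|x|$ and $\Omega=\Omega^\theta e_\theta$,
\begin{align*}
\pa_t(\Omega^\theta/r)+\dv(Y\Omega^\theta/r)-\e^2(\Delta+\tfrac2r\pa_r)(\Omega^\theta/r)&=-(\curl g)^\theta/r,\\
\pa_t\Omega^\theta+\dv(Y\Omega^\theta)-\e^2(\Delta-r^{-2})\Omega^\theta&=Y^r\Omega^\theta/r-(\curl g)^\theta .
\end{align*}
Both diffusion operators are dissipative in $L^q$. For $t\le1$, the first equation gives $\|\Omega/r\|_{L^q}\le K$. Since $\|Y\|_{L^\infty}\le K(1+\|\Omega\|_{L^q})$, the second gives $\|\Omega\|_{L^q}\le K$.

In either case, for $t\le\min(T',T_1)$, $U$ is bounded in $\R^3_+$ and $|U|\le K$ in the slab. With $T=\min(T_1,c_0/2K)$, a continuity argument gives \eqref{slab}. \qed

\section{Analytic estimate of the error}

\begin{Proposition}\label{propB}
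Let $(V,\mu)$ be admissible. Then \eqref{model} has a solution with
\begin{gather*}
\|B-U^p\|_{L^2\cap L^\infty}\le C\e,\qquad|B|+|DB|\le C,\\
|\na B|\le C\Big(\frac1{\e\sqrt t}+\frac\e y\Big),\qquad\|\na B\|\le C\e^{-1/2}t^{-1/4}.
\end{gather*}
Moreover, $\curl B$ is negligible in $L^2(\{y>\e^{1/3}\})$.
\end{Proposition}

\begin{proof}
{\bf Step 1. The integral equation.}
Put $\mathcal Sf=-\int_0^tS(\e^2(t-\tau))f(\tau)\,d\tau$. By \eqref{lamb}, $B=B^a+R_1$ solves \eqref{model} if $R_1=\mathcal SF+\cL R_1+\cQ(R_1,R_1)$, where
\[
\cL f=\mathcal S\big((H+B^a)\cdot\na f+f\cdot\na B^a+(\na H)^Tf\big),\qquad\cQ(f,h)=\mathcal S(f\cdot\na h).
\]
For $\frac14\le\delta\le\frac38$, let $\mathcal X_\delta$ consist of the measurable families $f(t)\in H^1_0\cap L^2_\sigma$ with finite norm
\[
\|f\|_\delta=\sup\big(\ell_\delta\|f(t)\|_{2,\sigma}+\kappa\e\,\ell_\delta^2\|\na f(t)\|_{2,\sigma}\big),\qquad\kappa=\frac{c_1}{\sqrt T\sup\mu}.
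\]
The supremum is over $t\le T'$ and $\sigma>0$ with $\ell_\delta=\ell_\delta(t,\sigma)>0$. Note that $c\le\kappa\le C$. Lemma \ref{stokes}, \eqref{nagumo} and the monotonicity of $\ell_\delta$ in $t$ show that
\begin{equation}\label{duhamel}
\|f(t)\|_{2,\sigma}\le\mu^*(t)\ell_\delta^{-2}\ \text{ for all such }(t,\sigma)\quad\Longrightarrow\quad\|\mathcal Sf\|_\delta\le C_0c_1 .
\end{equation}

\noindent{\bf Step 2. Existence.}
By \eqref{cauchy}, $\|(f,Df)(t)\|_{2,\sigma}\le C_0\ell_\delta^{-2}\|f\|_\delta$. By \eqref{transport}, \eqref{H1} and \eqref{Ba}, the argument of $\mathcal S$ in $\cL f$ has norm at most $C_0\mu^*\|(f,Df)\|_{2,\sigma}$. So $\cL$ has norm at most $C_0c_1$, which is less than $\frac14$ for small $c_1$.

If $\delta'<\delta$ and $\ell_{\delta'}(t,\sigma)>0$, then \eqref{cauchy} gives
\[
\|(f,Df)(t)\|_{\infty,\sigma}\le C\e^{-1/2}(\delta-\delta')^{-5}\|f\|_\delta .
\]
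By \eqref{transport}, $f\cdot\na h$ and $h\cdot\na f$ are bounded in $\|\cdot\|_{2,\sigma}$ by
\[
C_0\|(f,Df)\|_{\infty,\sigma}\|(h,Dh)\|_{2,\sigma}.
\]
Since $\mu^*\ge c_1/4T$, \eqref{duhamel} yields the hypothesis of Lemma \ref{newton} with $N=C\e^{-1/2}$. Lemmas \ref{stokes} and \ref{residual} give $\|\mathcal SF\|_{3/8}\le C\e^{3/2}$. So for small $\e$ there is a solution with $\|R_1\|_{5/16}\le C\e^{3/2}$. In the real domain,
\[
\|R_1\|+\e\|\na R_1\|\le C\e^{3/2},\qquad|R_1|+|DR_1|\le C\e .
\]
The four bounds on $B$ follow from this, from \eqref{Ba}, and from
\[
\|\pa_zu^p(t,\cdot,z)\|_{L^2\cap L^\infty}\le C\min(t^{-1/2},z^{-1}).
\]

\noindent{\bf Step 3. Localization of the vorticity.}
Let $Y=H+B$. Then $|Y_3|\le Ly$ for a constant $L$. For $y\ge\e^{1/2}$ we have $|\na Y|\le C$, by the bound on $DR_1$ and the decay of $DB^l$. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $\psi=\Theta(e^{L(T-t)}y/\e^{1/3})$. Then
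\[
\pa_t\psi+Y\cdot\na\psi\le0,\qquad|\na\psi|\le C\e^{-1/3},\qquad\psi=1\ \text{ for }y\ge\e^{1/3}.
\]
Apply Lemma \ref{barrier}(b) to $\curl B$, with $\lambda=c\e^{-4/3}$. Here $a\le C$, and $bT\le Cc\lambda\le\lambda$ if $c$ is small. This proves the last claim.
\end{proof}

\section{Energy estimate of the error}

We now prove Proposition \ref{key}.

\subsection{A bounded solution of the wall problem}
The field $W'=B+R_2$ solves \eqref{wall} if $R_2$ is divergence-free, vanishes at $t=0$ and at $y=0$, and satisfies
\[
\pa_tR_2-\e^2\Delta R_2+\na q+(\chi_2V+B+R_2)\cdot\na R_2+R_2\cdot\na B+(\na(\chi_2V))^TR_2=E,
\]
where
\[
E=g+\curl B\times(H-\chi_2V).
\]
In the last product, the second factor is negligible for $y\le\e^{1/3}$ and the first for $y\ge\e^{1/3}$. Thus $t^{1/4}\|E(t)\|$ is negligible.

Since $|B|+|DB|\le C$, Hardy's inequality shows that the lower order linear terms are uniformly bounded from $H^1_0$ to $L^2$. So there is a local strong solution $R_2\in C_tH^1_0\cap L^2_tH^2$, which continues while its $H^1$ norm stays bounded. By Proposition \ref{propB} and Hardy's inequality,
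\[
\frac d{dt}\|R_2\|^2+\e^2\|\na R_2\|^2\le\frac C{\e\sqrt t}\|R_2\|^2+\|E\|^2 .
\]
Gronwall's lemma costs a factor $e^{C/\e}$, so $\|R_2\|^2+\int_0^t\|\na R_2\|^2$ is negligible. Testing with the Stokes operator gives
\[
\frac d{dt}\|\na R_2\|^2\le C\e^{-2}\big(\|R_2\|_{H^1}^2+\|E\|^2\big)+C\e^{-6}\|\na R_2\|^6 .
\]
While $\|\na R_2\|\le1$, the right side has a negligible integral. Hence $R_2$ exists on $[0,T']$ and is negligible in $H^1$. Finally, $\|S(t)\|_{L^2\to L^\infty}\le C_0t^{-3/4}$, so
\[
\|R_2(t)\|_{L^\infty}\le C\e^{-3/2}\int_0^t(t-\tau)^{-3/4}\big((1+\|R_2\|_{L^\infty})\|R_2\|_{H^1}+\|E\|\big)d\tau .
\]
By the singular Gronwall lemma, $R_2$ is negligible in $L^\infty$ too.

Thus $W'$ satisfies the first two bounds of Proposition \ref{key}. The sum of $W'$ and $(\zeta'(y)\cU,-\zeta(y)\na_x\cdot\cU)$ solves a no-slip Stokes problem with force in $L^2_tL^2$. Therefore $\pa_tW',\na^2W'\in L^2(t_0,T';L^2)$ for each $t_0>0$.

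\subsection{Identification with the weak solution}
Let $Z=W-W'$. On the open set of times where $U$ is strong, \eqref{wall} gives
\[
\frac12\frac d{dt}\|Z\|^2+\e^2\|\na Z\|^2=\int(Z\cdot\na Z)\cdot W'-\int(\curl Z\times\chi_2V)\cdot Z .
\]
Since $W'$ and $\chi_2V$ are bounded, on this set
\begin{equation}\label{gron}
\frac d{dt}\|Z\|^2\le C\e^{-2}\|Z\|^2 .
\end{equation}

To cross the singular times, we show that the distribution $\frac d{dt}\|Z\|^2$ is bounded above by a locally integrable function on $(0,T')$. Extend $p$ evenly, let $p_2$ be its mollification at unit scale, and put $p_1=p-p_2$. Then $p_1$ is the convolution of $\na p$ with a compactly supported kernel of size $O(|X|^{-2})$. By \eqref{reg} and Young's inequality, $p_1,\na p_2\in L^{5/4}(t_0,T';L^2)$. In \eqref{LEI}, integrate the term with $p_2$ by parts and let $\varphi$ tend to $\chi_0$. This gives
\[
\frac d{dt}\|\chi_0U\|^2\le C\|U\|_{L^3}^3+C\|U\|\big(\|\na U\|+\|p_1\|+\|\na p_2\|\big)\in L^1(t_0,T').
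\]
With $Y=V+W'$ we have $Z=U-Y$ and
\[
\|Z\|^2-\|\chi_0U\|^2=\int\chi_0^2(|Y|^2-2U\cdot Y)+\int(1-\chi_0^2)|Z|^2 .
\]
The right side is absolutely continuous on $[t_0,T']$, for the following reasons. On $\supp\chi_0$, $Y$ is bounded in $L^2\cap L^\infty$ and $\pa_tY\in L^2_tL^2$. On $\{y\ge1.3\}$, $Z$ is bounded in $L^2\cap L^\infty$, by \eqref{curls} and Lemma \ref{smooth}. And $\pa_tU,\pa_tZ\in L^{5/4}_t(L^{5/4}+L^2)$, by \eqref{reg} and \eqref{VW}.

Hence $\frac d{dt}\|Z\|^2$ is a measure with nonpositive singular part, and \eqref{gron} holds in $\mathcal D'(0,T')$. Since $\|Z(t)\|\to0$ as $t\to0$, we get $W=W'$.

It remains to prove the third bound. We now know that $\curl W$ is negligible in $L^2(\{y>\e^{1/3}\})$. By \eqref{quiet}, \eqref{curls} and Lemma \ref{smooth}, it is negligible in $H^3(\{y>y_0/2\})$. Since $\|W\|_{L^2(\{y>y_0/2\})}\le C_{y_0}\e$, the div-curl estimate completes the proof of Proposition \ref{key}. \qed

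\section{Proof of Theorem \ref{thm3}}

\subsection{Vorticity can reach the wall instantly}
We prove (a) with small fast vortex rings.

\smallskip\noindent{\bf Step 1. One ring.}
Let $r=|x|$. Fix a nonzero smooth $w_0(r,y)\ge0$ compactly supported in $(1,2)\times(0,1)$. Let $U^L$ be the axisymmetric Euler flow in $\R^3_+$ with vorticity $-w\,e_\theta$, where $w|_{t=0}=w_0(r,y-2L)$. It is global and smooth, by reflection and \cite{UY}. The function $w/r\ge0$ and the measure $w\,drdy$ are transported. Write $u^r=\pa_y\Psi/r$ and $v=-\pa_r\Psi/r$, with $\Psi=0$ on the axis and on the wall. The conserved energy $\iint\Psi w\,drdy$ is bounded above and below, uniformly for $L\ge1$.

We claim that there is $K$ such that, for $0<\delta<1$ and large $L$, the support of $w$ meets $\{y<\delta L\}$ at some time $t\le KL$. Suppose it does not. We use two moment identities, also exploited in \cite{CJ}. With $P=\iint r^2w\,drdy$ and $w=\pa_rv-\pa_yu^r$, integration by parts gives
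\[
P'=\int_0^\infty r\,(u^r)^2|_{y=0}\,dr,\qquad
\frac d{dt}\iint yw\,drdy=-\frac12\int_0^\infty v^2|_{r=0}\,dy-I,
\]
where $I=\iint(\pa_y\Psi)^2r^{-3}drdy$.

The vorticity has zero mean on horizontal planes. So the Biot--Savart law gives $|\hat u(\xi,0)|\le C|\xi|e^{-\delta L|\xi|}P$, and $P'\le C(\delta L)^{-4}P^2$. For large $L$, therefore, $P\le2P(0)$ on $[0,KL]$.

We next bound $I$ from below. Sobolev's inequality for the vector potential gives $\|\Psi/r\|_{L^6(\R^3_+)}\le C$. Since $w\le Cr$,
\[
\iint_{r>R}\Psi w\,drdy\le C\|w\|_{L^{6/5}(\{|x|>R\})}\le C(R^{-4/5}P)^{5/6}.
\]
Fix $R$ so that this is at most half of the energy. On $(0,R)\times\R_+$, with the measure $drdy$,
\[
\|\Psi\|_{L^4}^4\le4\|\Psi\|_{L^2}^2\|\pa_r\Psi\|_{L^2}\|\pa_y\Psi\|_{L^2}\le C_RI^{1/2},\qquad\|w\|_{L^{4/3}}\le C_R .
\]
So half of the energy is at most $C_RI^{1/8}$. Hence $I\ge c>0$, with $c$ depending only on $w_0$. It follows that $0\le\iint yw\,drdy\le CL-ct$ on $[0,KL]$, which is false for $K>C/c$. The claim is proved.

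Now rescale to $aU^L(aLt,LX)$ with $a=2K/\delta$. For $0\le s\le2$, its initial $H^s$ norm is at most $CaL^{s-3/2}$. Taking $L$ large, we obtain a global smooth Euler flow $Q_\delta$ with these properties: $\|Q_\delta(0)\|_{H^{3/2-\delta}}\le\delta$, its initial vorticity lies in $\{y\ge2\}$, and its vorticity does not vanish in $\{y<\delta\}$ at some time $t(\delta)\in(0,\delta)$.

\smallskip\noindent{\bf Step 2. Superposition.}
We construct inductively Euler flows $U_n$ with data
\[
U_n(0)=\sum_{k\le n}Q_{\delta_k}(0,x-x_k,y).
\]
Choose $\delta_n<t_{n-1}$, where $t_n=t(\delta_n)$. As $|x_n|\to\infty$, the sum of $U_{n-1}$ and the translate of $Q_{\delta_n}$ stays bounded in $H^4$ on $[0,t_n]$, and solves \eqref{Euler} there up to an error tending to zero in $H^3$. So for large $|x_n|$, $U_n$ is smooth on $[0,t_n]$, and $U_n(t_n)$ has positive $L^2$ distance $\beta_n$ from the fields that are curl-free in $\{y<\delta_n\}$. We take the subsequent $\delta_k$ so small that
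\begin{equation}\label{tail}
\exp\Big(\int_0^{t_n}\|\na U_n\|_{L^\infty}dt\Big)\sum_{k>n}\delta_k<\beta_n .
\end{equation}
Let $U_0=\lim U_n(0)$. It belongs to $H^s$ for all $s<3/2$.

\smallskip\noindent{\bf Step 3. Contradiction.}
Suppose that $U^\e$ is bounded in $(0,T)\times\{d<y<2d\}$ along a sequence $\e\to0$. After decreasing $T$, Theorem \ref{thm1} applies. Fix $n$ with $\delta_n<\min(d,T)$, and let $\cU_n$ be the slip velocity of $U_n$.

We follow Kato \cite{K}. Take $\varphi\in C_c^\infty([0,1))$ with $\varphi(0)=0$ and $\varphi'(0)=1$, and set
\[
\mathcal K=\big(\varphi'(y/\e^2)\,\cU_n,\ -\e^2\varphi(y/\e^2)\na_x\cdot\cU_n\big).
\]
Test \eqref{NS} with $U_n-\mathcal K$ and use the energy inequality. By Hardy's inequality, the terms containing $\mathcal K$ are $O(\e+\mathcal E^{1/2}+\mathcal E)$, where $\mathcal E\le C\e$ is the dissipation in \eqref{est1}. Thus, for $t\le t_n$,
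\[
\|(U^\e-U_n)(t)\|^2\le\|U_0-U_n(0)\|^2+2\int_0^t\|\na U_n\|_{L^\infty}\|U^\e-U_n\|^2d\tau+o(1).
\]
By \eqref{tail}, $\limsup\|(U^\e-U_n)(t_n)\|<\beta_n$. But $\|U^\e-V^\e\|\le C\e^{1/2}$, and $V^\e$ is curl-free in $\{y<\delta_n\}$. This contradicts the definition of $\beta_n$. \qed

\subsection{The exponent $5/2$}
We prove (b). By Gavrilov's theorem \cite{Ga}, there is a nonzero smooth steady Euler flow $G$ supported in the unit ball. Its pressure may be taken to vanish outside that ball. Let $r_n=2^{-n}$ and
\[
G_n=nr_nG\big((X-X_n)/r_n\big),\qquad U_0=\sum_nG_n,
\]
where the balls $B(X_n,r_n)$ are disjoint and lie in a compact subset of $\{y>2\}$. Then $U_0$ is a continuous steady Euler flow with zero slip, so $U^p=0$. For $0\le s<5/2$ we have $\|G_n\|_{H^s}\le Cnr_n^{5/2-s}$, so $U_0\in H^s$.

Suppose that $Z=U^\e-U_0$ satisfies $|Z|\le C\e$ on $[0,T]$ for all small $\e$. Test \eqref{NS} with $G_n$. Since $G_n\cdot\na G_n$ is the gradient of a compactly supported function and $\int(Z\cdot\na G_n)\cdot G_n=0$,
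\[
\e^2T\|\na G_n\|^2=-\int Z(T)\cdot G_n+\int_0^T\!\!\int\big((Z\cdot\na G_n)\cdot Z+\e^2Z\cdot\Delta G_n\big).
\]
For $\e=r_n$, the left side equals $cn^2r_n^5$, while the right side is at most $Cnr_n^5$. This is impossible for large $n$. \qed

\section{Appendix}

Here we prove Proposition \ref{prandtl}.

\subsection{The weight}
The boundary kernel and the Dirichlet heat kernel of the half-line are
\[
k(t,z)=\frac{ze^{-z^2/4t}}{\sqrt{4\pi}\,t^{3/2}},\qquad
G(t,z,z')=\frac{e^{-(z-z')^2/4t}}{\sqrt{4\pi t}}\big(1-e^{-zz'/t}\big).
\]
If $|\mathrm{Re}\,\theta|,|\mathrm{Im}\,\theta|<\frac14$, then $\mathrm{Re}\,e^{2\theta}>\frac12$. Hence, for $z,z'>0$,
\begin{equation}\label{kernels}
|k(t,e^\theta z)|\le C_0k(2t,z),\qquad|G(t,e^\theta z,e^\theta z')|\le C_0G(2t,z,z').
\end{equation}
Define $m(t,z)=2\int_0^tk(2(t-\tau),z)\mu(\tau)\,d\tau$. For $\tau<t$,
\begin{equation}\label{weight}
\begin{gathered}
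\int_0^\infty G(2(t-\tau),z,z')\,m(\tau,z')\,dz'\le m(t,z),\\
m(t,z)\le C_0\mu^*(t),\qquad m(t,z)\le Ce^{-z^2/8t}.
\end{gathered}
\end{equation}
Indeed, by the semigroup property, the first integral equals the part of the integral defining $m(t,z)$ that comes from $[0,\tau]$. The second bound holds because $k(t,z)=z^{-2}k(t/z^2,1)$ and $k(\cdot,1)$ has an integrable nonincreasing majorant. The third follows from $\int_0^tk(\tau,z)\,d\tau=\mathrm{erfc}(z/2\sqrt t)$.

\subsection{Well-posedness of the Prandtl system}
Let $\mathcal Y=L^2\cap L^\infty(\R^2)$, with the algebra norm $\max(\|\cdot\|_{L^\infty},\kappa_0\|\cdot\|_{L^2})$. Since $\mu\ge c_1/4T$, we can fix $\kappa_0\ge c$ so that $\|V_h(t,\cdot,1)\|_{\mathcal Y}\le\mu(t)$. For $f(t)$ holomorphic in $\mathcal D_\sigma$, put
\[
[f]_{t,\sigma}=\sup\frac{\|f(t,\cdot+i\eta',e^\theta z)\|_{\mathcal Y}}{m(t,z)},
\]
the supremum being over $z>0$ and $|\eta'|_\infty,|\mathrm{Re}\,\theta|,|\mathrm{Im}\,\theta|<\sigma/4$. Real dilations are included so that Cauchy's formula in $\theta$ respects the weight. With $D=(\na_x,z\pa_z)$, it gives
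\[
[Df]_{t,\sigma'}\le C_0(\sigma-\sigma')^{-1}[f]_{t,\sigma}.
\]
For $\frac34\le\delta\le\frac78$, let $\mathcal X_\delta$ now be the space with norm
\[
\|f\|_\delta=\sup_{\ell_\delta(t,\sigma)>0}\ell_\delta(t,\sigma)[f]_{t,\sigma}.
\]
Set
\[
\mathcal Gf=-\int_0^t\!\!\int_0^\infty G(t-\tau,z,z')f(\tau,x,z')\,dz'd\tau,
\]
where for complex $z$ we integrate along the ray through $z$. This operator preserves holomorphy. By \eqref{kernels} and \eqref{weight}, $[\mathcal Gf]_{t,\sigma}\le C_0\int_0^t[f]_{\tau,\sigma}d\tau$.

The system \eqref{Prandtl} reads $u^p=f^0+\cL u^p+\cQ(u^p,u^p)$, with
\begin{align*}
f^0&=-\int_0^tk(t-\tau,z)\,\cU(\tau)\,d\tau,\\
\cL f&=\mathcal G\big(\cU\cdot\na_xf+f\cdot\na_x\cU-(\na_x\cdot\cU)z\pa_zf\big),\\
\cQ(f,h)&=\mathcal G\big(f\cdot\na_xh-\langle\na_x\cdot f\rangle z\pa_zh\big).
\end{align*}
By \eqref{harm} and \eqref{kernels}, $\|f^0\|_{7/8}\le C_0$. By \eqref{harm} and $m\le C_0\mu^*$, the two arguments of $\mathcal G$ are bounded in $[\,\cdot\,]_{t,\sigma}$ by
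\[
C_0\mu^*[(f,Df)]_{t,\sigma}\qquad\text{and}\qquad C_0\mu^*[(f,Df)]_{t,\sigma}[Dh]_{t,\sigma},
\]
respectively. We have $[(f,Df)]_{t,\sigma}\le C_0\ell_\delta^{-2}\|f\|_\delta$, and $\ell_\delta\ge\delta-\delta'$ wherever $\ell_{\delta'}>0$. So \eqref{nagumo} gives $\|\cL\|\le C_0c_1$, and the bilinear bound of Lemma \ref{newton} with $N=C_0c_1$.

For small $c_1$, that lemma yields a solution with $[u^p]_{t,1/2}\le C_0$. Together with \eqref{weight}, this proves the first two bounds of the proposition. The iterates are given by series that do not involve $\mu$, so $u^p$ is independent of $\mu$. Since $f^0$ and $\cL$ are linear in $V$ and $\mu\ge c_1/4T$, the last part of Lemma \ref{newton} gives the estimate of $u^p-\tilde u^p$.

Finally, $u^p=f^0+\mathcal G\mathcal N$, where $\mathcal N$ is bounded in $\mathcal Y$ and $\int|\pa_zG|\,dz'\le C_0t^{-1/2}$. An integration by parts in time gives
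\[
f^0=-\mathrm{erfc}\Big(\frac z{2\sqrt t}\Big)\cU(0)-\int_0^t\mathrm{erfc}\Big(\frac z{2\sqrt{t-\tau}}\Big)\pa_\tau\cU\,d\tau .
\]
Since $\cU$ and $\pa_t\cU$ are bounded by \eqref{harm}, the estimate of $\pa_zu^p$ follows. \qed

\end{document}
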